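\documentclass[12pt,aps,nofootinbib,prd,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ecm}{\,e\,\mathrm{cm}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\hb}{\hat\beta}

\begin{document}

\title{Probing \boldmath{$\tau$} lepton dipole moments with spin and
\boldmath{$\gamma$--$Z$} interference at FCC-ee}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how precisely the spin state of $\tau$ pairs produced near the
$Z$ resonance constrains the electromagnetic and weak dipole moments of the
$\tau$ lepton in the Standard Model Effective Field Theory. On the resonance,
the polarization normal to the production plane measures the photon magnetic
dipole through its interference with $Z$ exchange, and the resonance
enhancement cancels in the signal-to-noise ratio. We construct eight spin
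moments and derive their means and covariance matrix in closed form, including
initial-state radiation. For the Tera-$Z$ run of FCC-ee, with unpolarized beams
and ideal reconstruction of the hadronic decays, the statistical reach at 95\%
CL is $|\Delta a_\tau|<3.7\times10^{-6}$, $|d_\tau|<2.0\times10^{-20}\ecm$,
$|\Delta a_\tau^Z|<3.9\times10^{-7}$ and $|d_\tau^Z|<2.2\times10^{-21}\ecm$.
These bounds are stronger than the recent all-channel FCC-ee projection by
factors of about 8, 120, 26 and 200. The bound on $\Delta a_\tau$ is three times
stronger than that projected for a 10~TeV muon collider, and the electric dipole
bounds are twice as strong as the latest spin-based projection. We also show
that no other analysis of the same events can gain more than a further factor
of about 2.5 for the photon dipoles and 4.3 for the weak ones. Detector effects
and systematic uncertainties are not included.
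\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\tau$ is the charged lepton whose dipole moments are least well known. It
decays too quickly for a spin-precession experiment, so its anomalous magnetic
moment $a_\tau$, its electric dipole moment (EDM) $d_\tau$, and their weak
counterparts $a_\tau^Z$ and $d_\tau^Z$ must be inferred from collisions. Present
limits on $a_\tau$ are a few times $10^{-3}$~\cite{CMS,ATLAS}. A contribution
from new physics (NP) equal to the present uncertainty on the muon anomaly,
rescaled by $m_\tau^2/m_\mu^2$, would be four orders of magnitude smaller.

Buttazzo, Levati, Ma, Maltoni, Paradisi and Wang recently studied the reach of
FCC-ee in four channels~\cite{Letter,FCC}. Their combined statistical bounds at
95\% CL are
\begin{equation}
\label{eq:old}
\begin{aligned}
|\Delta a_\tau|&<2.8\times10^{-5}, & |d_\tau|&<2.5\times10^{-18}\ecm,\\
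|\Delta a_\tau^Z|&<1.0\times10^{-5}, & |d_\tau^Z|&<4.4\times10^{-19}\ecm,
\end{aligned}
\end{equation}
with $\gamma\gamma\to\tau^+\tau^-$ the best channel for $\Delta a_\tau$. For a
10~TeV muon collider the same authors find
$|\Delta a_\tau|<1.2\times10^{-5}$~\cite{MuC}. Both studies count events. In an
annihilation rate, the interference of a magnetic dipole with the Standard Model
(SM) costs a helicity flip, and an EDM does not interfere at all.

It has long been known that spin observables avoid both
suppressions~\cite{BN,BNO,BGTV}, and ALEPH used them to bound the weak
dipoles~\cite{ALEPH}. Recent studies include Refs.~\cite{LoChiatto,LSZ,KPS}. Two
papers are particularly close to ours. Banerjee, Korchin, Richter-Was and
Was~\cite{BKRW} computed the $\tau$-pair spin matrix to first order in all four
dipoles. Their Eq.~(26) already contains the $\gamma$--$Z$ term in the normal
polarization that we use for $\Delta a_\tau$. They observed that such terms are
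smaller than the pure $Z$ terms by $\Gamma_Z/M_Z$. Du, Zou, He and
Xie~\cite{DZHX} projected the reach of a Tera-$Z$ run for the two EDMs from
$\tau\to\pi\nu$ moments, using $\gamma$--$Z$ interference for $d_\tau$. They set
the magnetic dipoles to zero and did not include initial-state radiation (ISR).

In this work we show that $\gamma$--$Z$ interference makes $e^+e^-\to\tau^+\tau^-$
at the $Z$ pole a much better probe of $\Delta a_\tau$ than any channel entering
Eq.~\eqref{eq:old}. The factor $\Gamma_Z/M_Z$ does not reduce the sensitivity,
because the resonant event yield compensates for it. We obtain the reach for all
four dipoles from a single analytic calculation, which covers the hadronic spin
analyzers, their correlations, ISR and absorptive form factors. We also bound
what any other observable could achieve. To our knowledge, the resulting reach
for $\Delta a_\tau$ has not been obtained before.

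Section~\ref{sec:status} fixes the notation and collects existing limits and
projections. Section~\ref{sec:smeft} relates the dipoles to the Standard Model
Effective Field Theory (SMEFT). Section~\ref{sec:pheno} contains the derivation
and the numerical results, and Sec.~\ref{sec:summary} summarizes them.

\section{Status of the tau dipole moments}
\label{sec:status}

We use the normalization of Ref.~\cite{FCC}. For a boson with incoming momentum
$q$, the tree-level vertices are
\begin{align}
\Gamma_\gamma^\mu&=-ieQ_\tau\Big[\gamma^\mu
 +\frac{\sigma^{\mu\nu}q_\nu}{2m_\tau}
 \big(i\kappa_\gamma+\tilde\kappa_\gamma\gamma_5\big)\Big],\nonumber\\
\Gamma_Z^\mu&=-ieQ_\tau\Big[\gamma^\mu(c_V-c_A\gamma_5)
 +\frac{\sigma^{\mu\nu}q_\nu}{2m_\tau}
 \big(i\kappa_Z+\tilde\kappa_Z\gamma_5\big)\Big],
\label{eq:vertices}
\end{align}
where
\begin{equation}
c_A=\frac{1}{4s_Wc_W},\qquad c_V=(1-4s_W^2)\,c_A,\qquad g^2\equiv c_V^2+c_A^2 .
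\end{equation}
The electron has the same couplings and no dipole terms. The four parameters in
Eq.~\eqref{eq:vertices} describe NP:
\begin{equation}
\label{eq:dict}
\Delta a_\tau=\kappa_\gamma,\qquad \Delta a_\tau^Z=\kappa_Z,\qquad
|d_\tau^{(Z)}|=\frac{e\,|\tilde\kappa_{\gamma(Z)}|}{2m_\tau}
=5.55\times10^{-15}\,|\tilde\kappa_{\gamma(Z)}|\ecm .
\end{equation}

At 95\% CL, ATLAS finds $a_\tau\in[-2.4,4.7]\times10^{-3}$~\cite{ATLAS} and Belle
finds $\re d_\tau\in[-1.85,0.61]\times10^{-17}\ecm$~\cite{Belle}. With
$155~\mathrm{pb}^{-1}$, ALEPH reached $1\sigma$ errors of $4.9\times10^{-4}$ on
$\re\kappa_Z$ and $4.5\times10^{-4}$ on $\re\tilde\kappa_Z$~\cite{ALEPH}.

Table~\ref{tab:status} lists the strongest direct projections known to us.
Reference~\cite{KPS} also discusses a possible $\mathcal O(10^{-6})$ measurement
of $a_\tau^Z$ at FCC-ee, depending on the systematic uncertainties, as well as
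indirect limits from the electron EDM. For $a_\tau$, Ref.~\cite{CHR} discusses
$10^{-6}$ as an ultimate goal for a polarized $B$ factory.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|cccc}
\hline
 & $|\Delta a_\tau|$ & $|\Delta a_\tau^Z|$ & $|d_\tau|$ [$e$\,cm] & $|d_\tau^Z|$ [$e$\,cm]\\
\hline
Belle II~\cite{CHR,GHU} & $\sim10^{-5}$ & -- & $\sim10^{-19}$ & --\\
FCC-ee, rates~\cite{FCC} & $2.8\times10^{-5}$ & $1.0\times10^{-5}$ & $2.5\times10^{-18}$ & $4.4\times10^{-19}$\\
10 TeV muon collider~\cite{MuC} & $1.2\times10^{-5}$ & $1.8\times10^{-5}$ & $6.6\times10^{-20}$ & $1.0\times10^{-19}$\\
FCC-ee, pion moments~\cite{DZHX} & -- & -- & $4.6\times10^{-20}$ & $4.9\times10^{-21}$\\
\hline
FCC-ee, this work & $3.7\times10^{-6}$ & $3.9\times10^{-7}$ & $2.0\times10^{-20}$ & $2.2\times10^{-21}$\\
\hline
\end{tabular}
\caption{Projected statistical bounds at 95\% CL. The Belle~II entries are orders
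of magnitude, as summarized in Ref.~\cite{FCC}. For Ref.~\cite{DZHX} we have
doubled the single-parameter $1\sigma$ errors and used Eq.~\eqref{eq:dict}.}
\label{tab:status}
\end{table}

\section{Dipole operators in the SMEFT}
\label{sec:smeft}

Heavy NP generates the dipoles through
\begin{equation}
\mathcal L\supset\frac{1}{\Lambda^2}\,\bar\ell_L\sigma^{\mu\nu}
\big(\mathcal C_{\tau B}B_{\mu\nu}+\mathcal C_{\tau W}\,\tau^IW^I_{\mu\nu}\big)
\varphi\,\tau_R+\mathrm{h.c.}
\end{equation}
With $\mathcal C_{\tau\gamma}=c_W\mathcal C_{\tau B}-s_W\mathcal C_{\tau W}$ and
$\mathcal C_{\tau Z}=-s_W\mathcal C_{\tau B}-c_W\mathcal C_{\tau W}$, tree-level
matching gives~\cite{FCC}
\begin{equation}
\label{eq:match}
\kappa_{\gamma,Z}=\frac{2\sqrt2\,m_\tau v}{e\Lambda^2}\,\re\mathcal C_{\tau\gamma,\tau Z},
\qquad
|\tilde\kappa_{\gamma,Z}|=\frac{2\sqrt2\,m_\tau v}{e\Lambda^2}\,
|\im\mathcal C_{\tau\gamma,\tau Z}|,
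\end{equation}
where $v=246$~GeV. The four parameters are therefore real and independent of
$q^2$. As in Ref.~\cite{FCC}, we neglect renormalization-group running and switch
on no other operator. We keep the parameters complex in the derivation, so that
absorptive parts can also be fitted.

Annihilation measures the form factors at $q^2\simeq M_Z^2$. Identifying
$\kappa_\gamma$ and $\tilde\kappa_\gamma$ with static moments relies on the NP
being heavy. For light NP, photon fusion remains an independent probe.

\section{Probing tau dipole moments with spin moments at the \boldmath{$Z$} pole}
\label{sec:pheno}

We first specify the data set and the description of $\tau$ decays. We then derive
the spin state of the pair and the statistics of eight moments, evaluate the
reach, and compare it with the best reach that any analysis could have.

\subsection{Analysis framework}

\paragraph*{Operating points and inputs.}
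We take the Tera-$Z$ scan of Ref.~\cite{FCC}, with $\mathcal L=40$, $125$ and
$40~\mathrm{ab}^{-1}$ at $\sqrt s=87.9$, $91.2$ and $94.3$~GeV. The beams are
unpolarized. An efficiency of 80\% for each $\tau$ gives $\epsilon=0.64$ per
event. Our inputs are $M_Z=91.188$~GeV, $\Gamma_Z=2.4955$~GeV,
$m_\tau=1.77693$~GeV, $\alpha=1/128.9$ and $s_W^2=0.2315$, so that
$c_A=0.59271$ and $c_V=0.04386$. The event yields will appear through
\begin{equation}
\label{eq:n}
n=\epsilon\mathcal L\,\sigma_0,\qquad
\sigma_0=\frac{\pi\alpha^2}{6m_\tau^2}=3.886~\mathrm{nb}.
\end{equation}

\paragraph*{Initial-state radiation.}
Collinear ISR lowers the squared pair mass to $\hat s=(1-x)s$. We use the
radiator~\cite{KF}
\begin{equation}
\label{eq:H}
H(x)=(1+\delta)\,b\,x^{b-1}-b\Big(1-\frac x2\Big),
\end{equation}
with $b=\frac{2\alpha_0}{\pi}\big(\ln\frac{M_Z^2}{m_e^2}-1\big)=0.1077$,
$\delta=\frac34b+\frac{\alpha_0}{\pi}\big(\frac{\pi^2}{3}-\frac12\big)=0.0873$ and
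$\alpha_0=1/137.036$. We require $\sqrt{\hat s}>0.8\sqrt s$, that is $x<x_0=0.36$.
The $5^\circ$ beam-pipe cut of Ref.~\cite{FCC} changes the weighted angular
integrals below by less than $10^{-3}$, and we omit it.

\paragraph*{Spin analyzers.}
In the $\tau$ rest frame, the decay matrix is proportional to
$1+\mathbf h\cdot\boldsymbol\sigma$, where the polarimeter vector $\mathbf h$ is a
function of the decay momenta~\cite{Tsai,DDLR}. For a decay into a neutrino and
spinless mesons there is only one final spin state. The decay matrix then has
rank one, so $|\mathbf h|=1$~\cite{KuhnPol}. For $\tau^\mp\to\pi^\mp\nu$, for
example, $\mathbf h=\pm\hat{\mathbf p}_\pi$.

We analyze the $\pi$, $\pi\pi^0$, $\pi2\pi^0$ and $3\pi^\pm$ modes, whose branching
fractions~\cite{PDG} add up to
\begin{equation}
w=0.1082+0.2549+0.0926+0.0899=0.546 .
\end{equation}
All other modes are summed over and assigned $\mathbf h=0$. The unpolarized decay
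distribution $d\mu$ is rotationally invariant, and therefore
\begin{equation}
\label{eq:iso}
\int d\mu=1,\qquad \int d\mu\,h_i=\int d\mu\,h_ih_jh_k=0,\qquad
\int d\mu\,h_ih_j=\frac w3\,\delta_{ij}.
\end{equation}
Decays enter the calculation only through Eq.~\eqref{eq:iso}.

\paragraph*{Statistical procedure.}
For per-event observables $O_k$ we form the sums $T_k=\sum_{\rm events}O_k$. Events
follow a Poisson process with expected density $dN$, so
\begin{equation}
\mathrm E[T_k]=\int dN\,O_k,\qquad
\Sigma_{kl}\equiv\mathrm{Cov}(T_k,T_l)=\int dN\,O_kO_l .
\end{equation}
Each sum has more than $10^9$ bounded terms and is Gaussian to high accuracy. If
$\delta T$ is the shift of the means caused by NP, the significance is
\begin{equation}
\label{eq:S}
\mathcal S^2=\sum_{\sqrt s}\delta T^{\mathsf T}\,\Sigma^{-1}\,\delta T,
\end{equation}
with $\Sigma$ evaluated in the SM. Following Ref.~\cite{FCC}, we call
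$\mathcal S=2$ the 95\% CL bound.

\paragraph*{Scope of the projections.}
Like those of Refs.~\cite{FCC,MuC,DZHX}, our projections are purely statistical.
We assume a constant efficiency and no reducible background. As in
Ref.~\cite{DZHX}, we also assume that the $\tau$ momenta and polarimeters are
reconstructed exactly. A counting analysis does not need this last assumption.
Reconstruction methods based on impact parameters are described in
Refs.~\cite{KuhnIP,Jeans,FM}. All our numbers follow from the closed formulas
below, without event simulation.

\subsection{\boldmath{$e^+e^-\to\tau^+\tau^-$} with spin information}

\subsubsection{SMEFT description}

\paragraph*{Spin state of the pair.}
In the pair rest frame, let $\hat{\mathbf z}$ point along the $\tau^-$, and let the
electron direction be $(-s_\theta,0,c_\theta)$, with $s_\theta=\sin\theta\ge0$ and
$c_\theta=\cos\theta$. Both spins refer to these axes. Define
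\begin{equation}
\hg=\frac{\sqrt{\hat s}}{2m_\tau},\qquad \hb=\sqrt{1-\hg^{-2}},\qquad
\chi=\frac{\hat s}{\hat s-M_Z^2+iM_Z\Gamma_Z}.
\end{equation}
A massless electron of helicity $\lambda=\pm1$ couples to the $Z$ with strength
$c_\lambda=c_V-\lambda c_A$. Photon and $Z$ exchange then combine into the $\tau$
vertex
$\gamma^\mu(V-A\gamma_5)+\sigma^{\mu\nu}q_\nu(iM+\tilde M\gamma_5)/2m_\tau$, where
\begin{equation}
\label{eq:VAM}
V=1+c_\lambda c_V\chi,\quad A=c_\lambda c_A\chi,\quad
M=\kappa_\gamma+c_\lambda\chi\,\kappa_Z,\quad
\tilde M=\tilde\kappa_\gamma+c_\lambda\chi\,\tilde\kappa_Z .
\end{equation}

In the Dirac representation, $u\propto(\xi,\,r\sigma_z\xi)$ and
$v\propto(-r\sigma_z\eta,\,\eta)$, with $r=\hg\hb/(\hg+1)$. The spatial currents
are $\sqrt{\hat s}\;\xi^\dagger j^i\eta$, with
\begin{equation}
\label{eq:currents}
\begin{aligned}
\gamma^i&:\ \ j^i=\sigma_\perp^i+\hg^{-1}\hat z^i\sigma_z, &\qquad
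\gamma^i\gamma_5&:\ \ j^i=i\hb\,\epsilon_{zik}\sigma_k,\\
\frac{i\sigma^{i\nu}q_\nu}{2m_\tau}&:\ \ j^i=\sigma_\perp^i+\hg\,\hat z^i\sigma_z, &
\frac{\sigma^{i\nu}q_\nu\gamma_5}{2m_\tau}&:\ \ j^i=i\hg\hb\,\hat z^i .
\end{aligned}
\end{equation}
Up to a phase, the electron current is $\sqrt{\hat s}\,(c_\theta,i\lambda,s_\theta)$.
Contracting the two currents gives the amplitude
$e^2\,\xi^\dagger[Y\sigma_x+iX\sigma_y+s_\theta(G\sigma_z+i\tilde G)]\eta$, where
\begin{equation}
\label{eq:XYG}
\begin{aligned}
X&=\lambda(V+M)-c_\theta\hb A, &\qquad G&=V/\hg+\hg M,\\
Y&=c_\theta(V+M)-\lambda\hb A, & \tilde G&=\hg\hb\,\tilde M .
\end{aligned}
\end{equation}
A $\tau^+$ with spin up has $\eta=(0,1)$, and one with spin down has $\eta=(-1,0)$.
In the basis
$(\uparrow\uparrow,\uparrow\downarrow,\downarrow\uparrow,\downarrow\downarrow)$,
with the $\tau^-$ listed first, the amplitude is thus $e^2\psi$ with
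\begin{equation}
\label{eq:psi}
\psi=\Big(X+Y,\ -s_\theta(G+i\tilde G),\ -s_\theta(G-i\tilde G),\ X-Y\Big).
\end{equation}

Let $[\Omega]=\psi^\dagger\Omega\psi$, let $\langle\cdot\rangle$ denote the average
over $\lambda$, and let barred quantities $\bar{\mathbf h}$,
$\bar{\boldsymbol\sigma}$ refer to the $\tau^+$. The cross section is
$d\hat\sigma/dc_\theta=\pi\alpha^2\hb\,\langle[1]\rangle/(4\hat s)$. Including ISR
and decays, the event density is
\begin{equation}
\label{eq:dN}
dN=\frac{3n\hb}{8\hg^2}\,H(x)\,
\Big\langle\big[(1+\mathbf h\cdot\boldsymbol\sigma)
(1+\bar{\mathbf h}\cdot\bar{\boldsymbol\sigma})\big]\Big\rangle\,
dx\,dc_\theta\,d\mu\,d\bar\mu .
\end{equation}
The parts of the total cross section that are linear and quadratic in the dipoles
follow by integration:
\begin{equation}
\label{eq:rate}
\hat\sigma^{\rm Lin}=\frac{4\pi\alpha^2\hb}{\hat s}\,\re\langle V^*M\rangle,\qquad
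\hat\sigma^{\rm Quad}=\sigma_0\hb\,
\big\langle(1+2\hg^{-2})|M|^2+\hb^2|\tilde M|^2\big\rangle .
\end{equation}
With Eq.~\eqref{eq:match}, these agree with the expressions in Ref.~\cite{FCC}.

\paragraph*{CP-even moments.}
Equation~\eqref{eq:psi} gives
\begin{equation}
\label{eq:bil}
\begin{aligned}
[\sigma_x\bar\sigma_z+\sigma_z\bar\sigma_x]+i\,[\sigma_y+\bar\sigma_y]
 &=-8s_\theta\,Y^*G,\\
[\sigma_x+\bar\sigma_x]+i\,[\sigma_y\bar\sigma_z+\sigma_z\bar\sigma_y]
 &=-8s_\theta\,X^*G .
\end{aligned}
\end{equation}
Near the resonance, $A$ is by far the largest amplitude. It is the only term of $Y$
that is even in $c_\theta$, and the only term of $X$ that is odd. We project onto
these terms with
\begin{equation}
\label{eq:O}
\begin{aligned}
O_1&=-\hg s_\theta\,(h_y+\bar h_y), &\qquad
O_2&=-\hg s_\theta\,(h_x\bar h_z+h_z\bar h_x),\\
O_3&=\hg s_\theta c_\theta\,(h_x+\bar h_x), &
O_4&=\hg s_\theta c_\theta\,(h_y\bar h_z+h_z\bar h_y).
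\end{aligned}
\end{equation}
These are polynomial stand-ins for the optimal observables of
Refs.~\cite{BNO,DDLR,DN}.

By Eq.~\eqref{eq:iso}, integrating over a decay replaces $h_i$ by $(w/3)\sigma_i$.
The angular integrals needed here and below are
\begin{equation}
\label{eq:ang}
\int_{-1}^1dc_\theta\,s_\theta^2\,\{1,\ c_\theta^2,\ c_\theta^4\}
=\Big\{\frac43,\ \frac4{15},\ \frac4{35}\Big\}.
\end{equation}
Equations~\eqref{eq:dN} and \eqref{eq:bil} then give
\begin{equation}
\label{eq:means}
\begin{aligned}
\mathrm E[T_1]&=\tfrac43\,nw\,\im P, &\qquad \mathrm E[T_2]&=\tfrac49\,nw^2\,\re P,\\
\mathrm E[T_3]&=\tfrac4{15}\,nw\,\re Q, & \mathrm E[T_4]&=\tfrac4{45}\,nw^2\,\im Q,
\end{aligned}
\end{equation}
where $P=-\int dx\,H\hb^2\langle\lambda A^*G\rangle/\hg$ and
$Q=\int dx\,H\hb^2\langle A^*G\rangle/\hg$. The helicity averages are
$\langle c_\lambda\rangle=c_V$, $\langle\lambda c_\lambda\rangle=-c_A$,
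$\langle c_\lambda^2\rangle=g^2$ and $\langle\lambda c_\lambda^2\rangle=-2c_Vc_A$.
Hence
\begin{equation}
\label{eq:PQ}
\begin{aligned}
P&=c_A^2\int_0^{x_0}\!dx\,H\hb^2\Big\{\chi^*\big(\kappa_\gamma+\hg^{-2}\big)
 +2c_V|\chi|^2\big(\kappa_Z+c_V\hg^{-2}\big)\Big\},\\
Q&=c_A\int_0^{x_0}\!dx\,H\hb^2\Big\{c_V\chi^*\big(\kappa_\gamma+\hg^{-2}\big)
 +g^2|\chi|^2\big(\kappa_Z+c_V\hg^{-2}\big)\Big\}.
\end{aligned}
\end{equation}

We have expanded neither in $m_\tau$ nor in the dipoles. The means are exactly
linear in $\kappa_{\gamma,Z}$ and do not depend on $\tilde\kappa_{\gamma,Z}$. For
real dipoles the second term of $P$ is real, so \emph{the normal polarization $T_1$
depends on $\Delta a_\tau$ and on no other dipole}. It is proportional to
$-\im\chi$, which is largest on the peak.

\paragraph*{Covariance.}
From now on we drop relative corrections of order $\hg^{-2}$, which is below
$0.3\%$ in our sample. In the SM,
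\begin{equation}
\label{eq:SMbil}
\begin{aligned}
[1]&=2(|X|^2+|Y|^2), &\qquad
[\sigma_x\bar\sigma_x]&=-[\sigma_y\bar\sigma_y]=2(|X|^2-|Y|^2),\\
[\sigma_z+\bar\sigma_z]&=8\,\re X^*Y, &
[\sigma_x\bar\sigma_y+\sigma_y\bar\sigma_x]&=-8\,\im X^*Y .
\end{aligned}
\end{equation}
For $i=x,y$, integrating over both decays with Eq.~\eqref{eq:iso} gives
\begin{equation}
\label{eq:second}
\begin{aligned}
(h_i+\bar h_i)^2&\to\tfrac{2w}3\,[1]+\tfrac{2w^2}9\,[\sigma_i\bar\sigma_i],\\
(h_i\bar h_z+h_z\bar h_i)^2&\to\tfrac{2w^2}9\,[1],\\
(h_i+\bar h_i)(h_i\bar h_z+h_z\bar h_i)&\to\tfrac{w^2}9\,[\sigma_z+\bar\sigma_z],\\
(h_x+\bar h_x)(h_y+\bar h_y)&\to\tfrac{w^2}9\,[\sigma_x\bar\sigma_y+\sigma_y\bar\sigma_x].
\end{aligned}
\end{equation}
All other products of the four spin structures vanish.

The parts of $|X|^2$ and $|Y|^2$ that are even in $c_\theta$ are
$|V|^2+c_\theta^2|A|^2$ and $c_\theta^2|V|^2+|A|^2$. The odd part of $X^*Y$ is
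$\lambda c_\theta(|V|^2+|A|^2)$. Since it is real, the last line of
Eq.~\eqref{eq:second} does not contribute. Using Eq.~\eqref{eq:ang}, the nonzero
entries of the covariance matrix are
\begin{equation}
\label{eq:cov}
\begin{gathered}
\Sigma_{11}=\tfrac45\,nw\,U_1,\qquad \Sigma_{22}=\tfrac4{15}\,nw^2U,\qquad
\Sigma_{33}=\tfrac4{21}\,nw\,U_3,\qquad \Sigma_{44}=\tfrac4{63}\,nw^2U,\\
\Sigma_{14}=\Sigma_{23}=\tfrac4{45}\,nw^2K,\qquad
U_1\equiv U+\tfrac{2w}9D,\qquad U_3\equiv U-\tfrac{2w}{15}D .
\end{gathered}
\end{equation}
Here $U$, $D$ and $K$ are the integrals over $H\,dx$ of
$\langle|A|^2+|V|^2\rangle$, $\langle|A|^2-|V|^2\rangle$ and
$-\langle\lambda(|A|^2+|V|^2)\rangle$. In terms of
\begin{equation}
\{H_0,\ \chi_0,\ R\}=\int_0^{x_0}dx\,H(x)\,\{1,\ \chi,\ |\chi|^2\},
\end{equation}
they are
\begin{equation}
\label{eq:UDK}
U=H_0+2c_V^2\,\re\chi_0+g^4R,\qquad D=2g^2c_A^2R-U,\qquad
K=2c_Vc_A\,(\re\chi_0+g^2R).
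\end{equation}
The same integrals determine the NP shifts of the means:
\begin{equation}
\label{eq:dPQ}
\delta P=c_A^2\big(\chi_0^*\kappa_\gamma+2c_VR\,\kappa_Z\big),\qquad
\delta Q=c_A\big(c_V\chi_0^*\kappa_\gamma+g^2R\,\kappa_Z\big).
\end{equation}

\paragraph*{CP-odd moments.}
Define $\tilde O_k$ from $O_k$ by the substitution
\begin{equation}
(h_x,h_y)\to(-h_y,h_x),\qquad (\bar h_x,\bar h_y)\to(\bar h_y,-\bar h_x),
\end{equation}
which rotates the two polarimeters by $\pm90^\circ$ about $\hat{\mathbf z}$. The
distribution of the $\tilde O_k$ in the state $\psi$ equals that of the $O_k$ in the
state $e^{-i\pi(\sigma_z-\bar\sigma_z)/4}\psi$. This operator multiplies the four
entries of Eq.~\eqref{eq:psi} by $(1,-i,i,1)$. It therefore leaves $X$ and $Y$ fixed
and maps $(G,\tilde G)$ to $(\tilde G,-G)$.

The means of the $\tilde T_k$ are consequently given by Eqs.~\eqref{eq:means} and
\eqref{eq:PQ} with
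\begin{equation}
\big(\kappa_\gamma+\hg^{-2},\ \kappa_Z+c_V\hg^{-2}\big)\ \to\
\hb\,\big(\tilde\kappa_\gamma,\ \tilde\kappa_Z\big).
\end{equation}
Their covariance is again Eq.~\eqref{eq:cov}, because Eq.~\eqref{eq:SMbil} involves
only $X$ and $Y$. In the SM the event density is symmetric under
$\mathbf h\leftrightarrow\bar{\mathbf h}$. The $O_k$ are even under this exchange and
the $\tilde O_k$ are odd, so the two sets are uncorrelated. The electric and magnetic
fits therefore decouple and have \emph{the same errors}.

\paragraph*{Cancellation of the resonance factor.}
Take $\hat s=M_Z^2$, neglect ISR and $c_V$, and keep the leading power of
$M_Z/\Gamma_Z$. Then $\im\delta P=c_A^2(M_Z/\Gamma_Z)\Delta a_\tau$ and
$U=D=c_A^4M_Z^2/\Gamma_Z^2$. The significance of $T_1$ becomes
\begin{equation}
\label{eq:simple}
\mathcal S^2=\frac{20\,w}{9+2w}\;\epsilon\mathcal L\;
\frac{\pi\alpha^2}{6m_\tau^2}\;(\Delta a_\tau)^2 .
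\end{equation}
The mass, width and couplings of the $Z$ have all dropped out. The resonant amplitude
acts as a reference wave for the photon dipole amplitude, and it enhances the signal
and the noise by the same factor. For $125~\mathrm{ab}^{-1}$, Eq.~\eqref{eq:simple}
gives a $1\sigma$ error of $1.7\times10^{-6}$.

\subsubsection{Phenomenological analysis}

\paragraph*{ISR integrals.}
Let $\zeta=(M_Z^2-iM_Z\Gamma_Z)/s-1$, so that $\chi=1-(1+\zeta)/(x+\zeta)$. With
$J=\int_0^{x_0}dx\,H/(x+\zeta)$,
\begin{equation}
\chi_0=H_0-(1+\zeta)J,\qquad
R=H_0-2\,\re\!\big\{(1+\zeta)J\big\}-|1+\zeta|^2\,\frac{\im J}{\im\zeta},
\end{equation}
where $H_0=(1+\delta)x_0^b-b(x_0-x_0^2/4)=0.9387$. To evaluate $J$, we integrate the
first term of Eq.~\eqref{eq:H} up to infinity and subtract the region $x>x_0$,
expanded in powers of $\zeta/x$. On the principal branch this gives
\begin{align}
J={}&(1+\delta)\bigg\{\frac{\pi b}{\sin\pi b}\,\zeta^{b-1}
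 -b\,x_0^{b-1}\sum_{j\ge0}\frac{(-\zeta/x_0)^j}{j+1-b}\bigg\}\nonumber\\
 &-b\,\bigg\{\Big(1+\frac\zeta2\Big)\ln\Big(1+\frac{x_0}\zeta\Big)-\frac{x_0}2\bigg\}.
\label{eq:J}
\end{align}
The series converges quickly, since $|\zeta|/x_0<0.23$ at all three energies.
Table~\ref{tab:isr} lists the results.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|ccccccc}
\hline
$\sqrt s$ [GeV] & $n/10^{11}$ & $J$ & $\chi_0$ & $R$ & $U$ & $D$ & $K$\\
\hline
87.9 & 0.995 & $9.336+3.306i$ & $-9.21-3.28i$ & 110.8 & 14.72 & 12.77 & 1.56\\
91.2 & 3.109 & $3.809+26.968i$ & $-3.61-26.86i$ & 977.8 & 122.92 & 119.74 & 17.77\\
94.3 & 0.995 & $-9.813+7.145i$ & $9.93-6.93i$ & 263.3 & 33.82 & 31.51 & 5.35\\
\hline
\end{tabular}
\caption{Normalizations and ISR integrals at the three operating points.}
\label{tab:isr}
\end{table}

\paragraph*{Information matrix.}
By Eqs.~\eqref{eq:means} and \eqref{eq:cov}, the normalized shifts
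$y_k=\delta T_k/\sqrt{\Sigma_{kk}}$ are
\begin{equation}
\label{eq:y}
\begin{aligned}
y_1&=\sqrt{\frac{20\,nw}{9\,U_1}}\;\im\delta P, &\qquad
y_2&=\sqrt{\frac{20\,nw^2}{27\,U}}\;\re\delta P,\\
y_3&=\sqrt{\frac{28\,nw}{75\,U_3}}\;\re\delta Q, &
y_4&=\sqrt{\frac{28\,nw^2}{225\,U}}\;\im\delta Q .
\end{aligned}
\end{equation}
The two correlation coefficients are $\rho_{14}=K\sqrt{7w/(45UU_1)}$ and
$\rho_{23}=K\sqrt{7w/(45UU_3)}$. Equation~\eqref{eq:S} then reads
\begin{equation}
\label{eq:S2}
\mathcal S^2=\sum_{\sqrt s}\bigg\{
\frac{(y_1-\rho_{14}y_4)^2}{1-\rho_{14}^2}+y_4^2
+\frac{(y_2-\rho_{23}y_3)^2}{1-\rho_{23}^2}+y_3^2\bigg\}.
\end{equation}
Table~\ref{tab:y} gives every coefficient in this sum.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{8pt}
\begin{tabular}{cc|rrrr|c}
\hline
$\sqrt s$ [GeV] & & $\re\kappa_\gamma$ & $\re\kappa_Z$ & $\im\kappa_\gamma$ & $\im\kappa_Z$ & \\
\hline
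87.9 & $y_1$ & $0.0993$ & $0$ & $-0.2785$ & $0.2940$ & $\rho_{14}=0.029$\\
     & $y_2$ & $-0.1249$ & $0.1319$ & $-0.0446$ & $0$ & $\rho_{23}=0.032$\\
     & $y_3$ & $-0.0092$ & $0.8892$ & $-0.0033$ & $0$ & \\
     & $y_4$ & $0.0014$ & $0$ & $-0.0038$ & $0.3672$ & \\
\hline
91.2 & $y_1$ & $0.4943$ & $0$ & $-0.0664$ & $1.5785$ & $\rho_{14}=0.040$\\
     & $y_2$ & $-0.0300$ & $0.7121$ & $-0.2230$ & $0$ & $\rho_{23}=0.044$\\
     & $y_3$ & $-0.0022$ & $4.8223$ & $-0.0164$ & $0$ & \\
     & $y_4$ & $0.0068$ & $0$ & $-0.0009$ & $1.9829$ & \\
\hline
94.3 & $y_1$ & $0.1379$ & $0$ & $0.1976$ & $0.4594$ & $\rho_{14}=0.044$\\
     & $y_2$ & $0.0889$ & $0.2068$ & $-0.0621$ & $0$ & $\rho_{23}=0.048$\\
     & $y_3$ & $0.0065$ & $1.3978$ & $-0.0046$ & $0$ & \\
     & $y_4$ & $0.0019$ & $0$ & $0.0027$ & $0.5757$ & \\
\hline
\end{tabular}
\caption{Shift of each moment, in standard deviations, when one parameter is set to
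$10^{-6}$, for $w=0.546$. The same numbers hold for the CP-odd moments with
$\kappa\to\tilde\kappa$.}
\label{tab:y}
\end{table}

Writing $\mathcal S^2=t^{\mathsf T}It$ with
$t=(\re\kappa_\gamma,\re\kappa_Z,\im\kappa_\gamma,\im\kappa_Z)$, we obtain
\begin{equation}
\label{eq:I}
I=10^{12}\times
\begin{pmatrix}
0.298 & -0.025 & -0.027 & 0.845\\
-0.025 & 26.28 & -0.214 & 0\\
-0.027 & -0.214 & 0.177 & -0.094\\
0.845 & 0 & -0.094 & 6.92
\end{pmatrix}.
\end{equation}

\paragraph*{Sensitivity to the SMEFT dipoles.}
For real parameters only the upper-left $2\times2$ block of Eq.~\eqref{eq:I} is
needed. Its correlation coefficient is below $1\%$, so marginalized and
one-at-a-time bounds agree. At 95\% CL we find
\begin{equation}
\label{eq:main}
\boxed{\;
\begin{aligned}
|\Delta a_\tau|&<3.7\times10^{-6}, &\qquad |d_\tau|&<2.0\times10^{-20}\ecm,\\
|\Delta a_\tau^Z|&<3.9\times10^{-7}, & |d_\tau^Z|&<2.2\times10^{-21}\ecm.
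\end{aligned}\;}
\end{equation}
The normal polarization $T_1$ supplies 92\% of the information on $\Delta a_\tau$.
The contribution of each energy is shown in Table~\ref{tab:results}.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|cccc}
\hline
 & $|\Delta a_\tau|$ & $|\Delta a_\tau^Z|$ & $|d_\tau|$ [$e$\,cm] & $|d_\tau^Z|$ [$e$\,cm]\\
\hline
87.9 GeV & $1.3\times10^{-5}$ & $2.2\times10^{-6}$ & $7.0\times10^{-20}$ & $1.2\times10^{-20}$\\
91.2 GeV & $4.0\times10^{-6}$ & $4.1\times10^{-7}$ & $2.2\times10^{-20}$ & $2.3\times10^{-21}$\\
94.3 GeV & $1.2\times10^{-5}$ & $1.4\times10^{-6}$ & $6.8\times10^{-20}$ & $7.9\times10^{-21}$\\
Combined & $3.7\times10^{-6}$ & $3.9\times10^{-7}$ & $2.0\times10^{-20}$ & $2.2\times10^{-21}$\\
\hline
Both $\tau$ hadronic & $4.6\times10^{-6}$ & $4.7\times10^{-7}$ & $2.5\times10^{-20}$ & $2.6\times10^{-21}$\\
$\pi$ and $\pi\pi^0$ analyzers & $4.5\times10^{-6}$ & $4.9\times10^{-7}$ & $2.5\times10^{-20}$ & $2.7\times10^{-21}$\\
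$\pi$ analyzer only & $8.2\times10^{-6}$ & $9.1\times10^{-7}$ & $4.5\times10^{-20}$ & $5.0\times10^{-21}$\\
\hline
Limit for any analysis & $1.4\times10^{-6}$ & $9.1\times10^{-8}$ & $8.0\times10^{-21}$ & $5.1\times10^{-22}$\\
\hline
\end{tabular}
\caption{One-operator-at-a-time bounds at 95\% CL. The upper block uses $w=0.546$.
The middle block combines the three energies for restricted analyses. The last row
is Eq.~\eqref{eq:floor}.}
\label{tab:results}
\end{table}

\paragraph*{Absorptive parts.}
If all form factors are complex and constant across the scan, inverting the full
matrix in Eq.~\eqref{eq:I} gives the marginalized $1\sigma$ errors
\begin{equation}
\label{eq:complex}
\begin{aligned}
\sigma(\re\kappa_\gamma)&=2.3\times10^{-6}, &\qquad \sigma(\re\kappa_Z)&=2.0\times10^{-7},\\
\sigma(\im\kappa_\gamma)&=2.4\times10^{-6}, & \sigma(\im\kappa_Z)&=4.7\times10^{-7},
\end{aligned}
\end{equation}
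and the same for $\tilde\kappa_{\gamma,Z}$. Even with eight free parameters, the 95\%
CL bound on $\re\Delta a_\tau$ weakens only to $4.6\times10^{-6}$.

The corresponding CP-odd fit of Ref.~\cite{DZHX} gives $9.6\times10^{-6}$ and
$2.1\times10^{-5}$ for the real and imaginary photon dipole, and $4.5\times10^{-7}$
and $2.7\times10^{-6}$ for the weak dipole. Both analyses start from
$2\times10^{11}$ produced pairs. Our errors are smaller by factors of 4.2, 8.7, 2.3
and 5.7, respectively. The gain comes from the additional decay modes, the larger
off-peak luminosity and the two-spin moments. In particular, $T_4$ measures
$\im\kappa_Z$ directly, which separates it from $\re\kappa_\gamma$ in $T_1$.

\paragraph*{Dependence on the reconstruction.}
The middle block of Table~\ref{tab:results} applies Eqs.~\eqref{eq:y} and
\eqref{eq:S2} to three more cautious analyses. The first keeps only events in which
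both leptons decay hadronically, so that there is a single neutrino on each side.
This amounts to $n\to0.648^2\,n$ and $w\to0.546/0.648$. The second drops the
three-pion analyzers, which need a model of the hadronic current, and has $w=0.363$.
The third uses only $\tau\to\pi\nu$ and has $w=0.108$. In all three cases the bound
on $\Delta a_\tau$ remains stronger than the earlier projections in
Table~\ref{tab:status}. For small $w$, $I_{11}\simeq5.6\times10^{11}\,w$, so
$w\simeq0.01$ already matches the bound on $\Delta a_\tau$ in Eq.~\eqref{eq:old}.

\paragraph*{Comparison with earlier calculations.}
Three published results test our formulas.
\begin{itemize}
\item {\it Normal polarization.} On the peak and for $c_V\to0$,
Eq.~\eqref{eq:bil} gives each lepton a polarization along $\hat{\mathbf y}$ of
\[
-\frac{2\hg\,\Gamma_Z}{c_A^2M_Z}\,\frac{s_\theta}{1+c_\theta^2}\,
\big(\hg^{-2}+\Delta a_\tau\big).
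\]
This agrees with Eqs.~(25) and (26) of Ref.~\cite{BKRW}, whose $y$ axis is opposite
to ours.

\item {\it CP-odd responses.} For $w=1$ on the peak and without ISR, the per-event
means of $h_x-\bar h_x$ and $\mathrm{sgn}(c_\theta)(h_y-\bar h_y)$ have magnitudes
$\pi\hg|\im\delta P|/(4U)$ and $\hg|\re\delta Q|/(3U)$, with
$\kappa\to\tilde\kappa$. Reference~\cite{DZHX} uses $c_V=0.04431$ and $c_A=0.60039$.
With these values, the coefficients of $\re\tilde\kappa_\gamma$ and
$\im\tilde\kappa_Z$ in the first mean are $1.505$ and $4.873$, and that of
$\re\tilde\kappa_Z$ in the second is $14.09$. They match Eqs.~(21) and (22) of that
paper.

\item {\it Luminosity, efficiency and ISR.} By Eq.~\eqref{eq:rate}, an EDM adds
$nH_0\tilde\kappa_\gamma^2$ or $ng^2R\,\tilde\kappa_Z^2$ events to a background
$B\simeq8m_\tau^2\,nU/s$. Equating the excess to $2\sqrt B$ at the three energies
gives $|d_\tau|<(6.8,\,8.5,\,8.0)\times10^{-18}\ecm$ and
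$|d_\tau^Z|<(10.5,\,4.4,\,8.1)\times10^{-19}\ecm$. The simulated values of
Ref.~\cite{FCC}, in the same units, are $(7.0,\,8.6,\,8.4)$ and $(11,\,4.5,\,8.4)$.
The agreement within 5\% shows that our gain does not come from a different
normalization.
\end{itemize}

\subsection{Ultimate sensitivity and global picture}

We now ask how much a better choice of observables could add. The argument is the
standard quantum Fisher bound~\cite{BC}, which was applied to $\tau$ dipoles in
Ref.~\cite{Ai}. Here we express it through the quadratic cross section.

Consider any analysis of the selected events in which the dipoles enter through the
production amplitude. At fixed production kinematics, each outcome $o$ corresponds to
a positive operator $\Pi_o$ on the two spins, with $\sum_o\Pi_o=1$. Its expected rate
is $\nu_o=f\,\langle\psi^\dagger\Pi_o\psi\rangle$, where $f$ is the prefactor in
Eq.~\eqref{eq:dN}. For any real dipole parameter $t$, the Cauchy--Schwarz inequality
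gives
\begin{equation}
\frac{(\partial_t\nu_o)^2}{\nu_o}
=4f\,\frac{\big(\re\langle\psi^\dagger\Pi_o\,\partial_t\psi\rangle\big)^2}
{\langle\psi^\dagger\Pi_o\psi\rangle}
\le4f\,\langle\partial_t\psi^\dagger\,\Pi_o\,\partial_t\psi\rangle .
\end{equation}
Sum over $o$ and integrate over the kinematics. The left side becomes the Fisher
information of the analysis. Because $\psi$ is linear in $t$, the right side becomes
four times the coefficient of $t^2$ in the total number of events.

By Eq.~\eqref{eq:rate}, that coefficient is $\sum_{\sqrt s}nH_0$ for a photon dipole
and $\sum_{\sqrt s}ng^2R$ for a weak dipole, up to terms of relative order $\hg^{-2}$.
The Cram\'er--Rao inequality then implies, for every unbiased estimator,
\begin{equation}
\label{eq:floor}
\begin{aligned}
2\sigma(\kappa_\gamma),\ 2\sigma(\tilde\kappa_\gamma)
 &\ge\Big(\sum_{\sqrt s}nH_0\Big)^{-1/2}\simeq1.4\times10^{-6},\\
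2\sigma(\kappa_Z),\ 2\sigma(\tilde\kappa_Z)
 &\ge\Big(\sum_{\sqrt s}ng^2R\Big)^{-1/2}\simeq9.1\times10^{-8}.
\end{aligned}
\end{equation}
This holds even for a perfect measurement of both spins in every selected event.

The results lead to the following picture.
\begin{itemize}
\item {\it Distance from the optimum.}
The eight moments come within a factor of 2.5 of Eq.~\eqref{eq:floor} for the photon
dipoles, and within 4.3 for the weak dipoles. A 95\% CL reach of $10^{-6}$ on
$\Delta a_\tau$ is impossible in this channel with these events.

\item {\it Scales probed.}
By Eq.~\eqref{eq:match}, the bounds in Eq.~\eqref{eq:main} correspond to
$\Lambda/\sqrt{|\mathcal C_{\tau\gamma}|}\simeq33$~TeV and
$\Lambda/\sqrt{|\mathcal C_{\tau Z}|}\simeq100$~TeV, for both real and imaginary
coefficients. Equation~\eqref{eq:old} corresponds to 12 and 20~TeV for real
coefficients, and to 3 and 7~TeV for imaginary ones.

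\item {\it Origin of the improvement.}
The gain on $\Delta a_\tau$ comes from using $T_1$. For the EDMs, our single-pion
bounds essentially coincide with those of Ref.~\cite{DZHX}, so the factor of two in
Table~\ref{tab:status} is due to the additional decay modes. For the weak dipoles the
method is a standard one~\cite{BNO,BGTV,ALEPH}. Rescaling the ALEPH errors to
$205~\mathrm{ab}^{-1}$ gives $1\sigma$ errors of about $4\times10^{-7}$, twice ours.
This factor is a rough indication of what a real detector may cost.

\item {\it Accuracy required.}
The SM terms in Eq.~\eqref{eq:PQ} act like $\kappa_\gamma=1.5\times10^{-3}$ and
$\kappa_Z=6.7\times10^{-5}$. The SM values of $T_1$ and $T_3$, including the analyzing
power, must therefore be known to about $0.1\%$ and $0.3\%$. In comparison, the
counting analysis on the peak needs the SM rate to $B^{-1/2}\simeq3\times10^{-6}$.
Additive biases in the per-event mean of $O_1/\hg$ must stay below about $10^{-6}$,
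which is a demanding experimental requirement. Loop corrections must also be included
in the SM subtraction. For example, the one-loop QED Pauli form factor at $M_Z^2$ is
$(-6.9+2.8i)\times10^{-6}$~\cite{BKRW}. Such corrections shift the expected means but
do not change the statistical errors at leading order.
\end{itemize}

\section{Summary}
\label{sec:summary}

We have computed the statistical reach of the FCC-ee Tera-$Z$ scan for the four dipole
moments of the $\tau$ lepton, using the spin state of the pairs. The main ingredient is
the normal polarization on the resonance. Among the SMEFT dipoles it depends only on
$\Delta a_\tau$, and its statistical power is not reduced by $\Gamma_Z/M_Z$. Together
with three other CP-even moments it gives
\[
|\Delta a_\tau|<3.7\times10^{-6},\qquad |\Delta a_\tau^Z|<3.9\times10^{-7}
\]
at 95\% CL. Rotating the two polarimeters in opposite directions turns the same moments
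into CP-odd ones with equal precision, which give
\[
|d_\tau|<2.0\times10^{-20}\ecm,\qquad |d_\tau^Z|<2.2\times10^{-21}\ecm .
\]

All four bounds are stronger than the direct projections collected in
Table~\ref{tab:status}. They need neither beam polarization nor the higher-energy
stages, and they weaken by at most about a quarter when absorptive parts are fitted as
well. No analysis of the same events can improve the photon dipole bounds by more than
a further factor of about 2.5.

These results assume heavy new physics and ideal reconstruction. Turning them into
experimental forecasts requires a detector study of the $\tau$ direction and of the
polarimeters, together with SM predictions for the transverse spin components at the
per-mille level.

\end{document}
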